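\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[2]{\lVert#2\rVert_{#1}}
\newcommand{\KL}[2]{D(#1\,\Vert\,#2)}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\def\R{\mathbb{R}}
\def\eps{\epsilon}

\begin{document}

\title{Short Proofs of Lower Bounds for Adaptive Sparse Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give short, self-contained proofs of the lower bounds of Price
  and Woodruff for \emph{adaptive} sparse recovery.  A scheme for this
  problem queries $m$ linear functions of an unknown $x \in \R^n$, each
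  selected in light of the earlier answers.  With probability $2/3$, its
  estimate of $x$ must have $\ell_p$ error within a factor $1+\eps$ of
  that of the best $k$-sparse approximation.  We prove:
  \begin{itemize}
  \item When $p=2$, a scheme with $R$ rounds needs
    $\Omega(R\log^{1/R} n)$ measurements, and every scheme needs
    $\Omega(\log\log n)$.  The proof compares the answers with
    independent Cauchy variables, using only the chain rule and
    Jensen's inequality.
  \item When $p=1$, every scheme needs $\Omega(k/\sqrt{\eps})$
    measurements.  A reflection of Gaussian noise takes the place of
    communication complexity, and the resulting bound is stronger than
    the original by a factor $\log(k/\eps)$.
  \end{itemize}
\end{abstract}

\section{Introduction}

In \emph{stable sparse recovery}, a signal $x \in \R^n$ is accessible
only through linear measurements.  For every $x$, a randomized scheme
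must with probability at least $2/3$ produce a vector $\hat{x}$, not
necessarily sparse, such that
\begin{align}\label{eq:lplp}
  \norm{p}{\hat{x} - x} \leq (1+\eps)
  \min_{k\text{-sparse } x'} \norm{p}{x - x'}.
\end{align}
This is called the $\ell_p/\ell_p$ guarantee.  An \emph{adaptive}
scheme works in $R$ rounds of sizes $m_1, \dotsc, m_R \geq 1$, and the
measurement vectors of a round may depend on all answers from earlier
rounds.  Its cost is $m = \sum_r m_r$.  Unrestricted adaptivity is the
case $R = m$.

Indyk, Price and Woodruff~\cite{IPW11} showed that
$O(\frac{k}{\eps}\log\log(n/k))$ adaptive measurements suffice for
$p=2$.  Price and Woodruff~\cite{PW13} then proved that the double
logarithm cannot be avoided, and gave a tradeoff between rounds and
measurements.  By a separate argument they obtained a lower bound of
$\Omega(k/(\sqrt{\eps}\log(k/\eps)))$ for $p=1$.  The purpose of this
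paper is to simplify both proofs.

\paragraph{Our results.}  The main theorem of~\cite{PW13} concerns one
spike hidden in Gaussian noise of comparable total energy.  It says
that $R$ rounds reveal at most $C^R\prod_r m_r$ bits about the position
of the spike.  Theorem~\ref{thm:main} proves this with the explicit
bound of
\[
  \ln(2+s)\prod_{r=1}^R (1+m_r)
\]
nats, for every signal-to-noise ratio $s$.  The bounds
$m = \Omega(R\log^{1/R} n)$ and $m = \Omega(\log\log n)$ follow in
Corollary~\ref{cor:l2}.

For $p=1$, Theorem~\ref{thm:l1} gives $m = \Omega(k/\sqrt{\eps})$
whenever $n \geq 20k/\eps^{3/2}$.  It applies at success probability
$2/3$, whereas the proof in~\cite{PW13} takes the failure probability
to be a sufficiently small constant.  To our knowledge, the bound
without a logarithmic loss is new.

\paragraph{Related work.}  The closest work is~\cite{PW13}.  For $p=2$
we keep its hard instance and its plan of showing that each round
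multiplies the information by $O(m_r)$.  For $p=1$ we keep the scaling
used there and in~\cite{PW11}: $k$ spikes of height about
$1/\sqrt{\eps}$ among about $k/\eps^{3/2}$ noisy coordinates.

Arias-Castro, Cand\`es and Davenport~\cite{ACD11} proved what amounts
to an $\Omega(k/\eps)$ bound for $p=2$.  Our Lemma~\ref{lem:list} is
their testing argument, adapted to lists.  Kamath and
Price~\cite{KP19} proved an $\Omega(k\log^{1/R}(n/k))$ bound for
constant $R$ and $k < 2^{\log^{1/R}(n/k)}$; we do not reprove that
extension.  For $p=1$, Nakos, Shi, Woodruff and Zhang~\cite{NSWZ18}
gave a scheme with
$O(\frac{k}{\sqrt{\eps}}\log^{5/2}(1/\eps)\log\log n)$ measurements.

The individual tools we use are known.  Bounding information by the
divergence from a conveniently chosen output law is the duality method
for channel capacity~\cite{LM03}.  Reference laws appear in adaptive
lower bounds in~\cite{SER17,CFH24}.  Russo and Zou~\cite{RZ16} used the
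Donsker--Varadhan inequality~\cite{DV75} to control an adaptively chosen
query by the information behind it.  Pairs of signals that differ by a
vector in the kernel of the measurements underlie the lower bounds
of~\cite{CDD09,GNP13}.  What we add is the choice of a Cauchy reference,
which makes the recursion for $p=2$ immediate, and the $\ell_1$ estimate
in Lemma~\ref{lem:reflect}.

\paragraph{Our techniques.}  For $p=2$, an answer has the form
$Z + N(0,1)$, where $Z$ is the contribution of the spike.  The capacity
formula bounds its information by $\frac12\ln(1+\E Z^2)$.  This is too
weak for adaptive schemes, because a rare lucky guess of the position
makes $\E Z^2$ huge.  Price and Woodruff therefore split the posterior
distribution into dyadic level sets, apply the capacity bound on each,
and then estimate the resulting sums and the entropy of the level.

We instead track the divergence $D$ between the real experiment and a
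fake one in which the answers are independent Cauchy variables.  Like a
universal code for the integers~\cite{Eli75}, the Cauchy law charges
only logarithmically for a large value.  An answer thus adds at most
$\E\ln(2+Z^2)$ to $D$, with the logarithm \emph{inside} the
expectation.  Such an expectation can be moved to the fake experiment
at an additive cost of $D$.  There the scheme knows nothing about the
spike, so $\E Z^2 = O(1)$.  Hence each answer adds at most $D + O(1)$.
No posterior distribution has to be examined, and the same change of
measure also replaces the lemma that~\cite{PW13} imports
from~\cite{HIKP12} to finish the proof.

For $p=1$, the difficulty is that a scheme may miss the spikes and make
up the loss by estimating part of the noise.  We reflect the noise in
the span of the measurement vectors.  This gives a second signal with
the same distribution and the same answers, so one output must often be
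good for both.  The triangle inequality then limits the gain on the
noise to $O(m)$.  A scheme with few measurements must therefore narrow
down the positions of the spikes, which the argument of~\cite{ACD11}
rules out.  This avoids the direct sum theorem of~\cite{PW13}, and also
the rounding of measurements to bits, which is where the logarithm was
lost.

\section{Notation}

We write $\log$ for the binary logarithm and $\ln$ for the natural one.
Mutual information $I(\cdot\,;\cdot)$ and the divergence
$\KL{P}{Q} = \E_P \ln\frac{dP}{dQ}$ are in nats.  All pairs of laws
that we compare are mutually absolutely continuous.  We use two textbook
facts~\cite{CT06}: the chain rule
\[
  \KL{P_{U,V}}{Q_{U,V}} = \KL{P_U}{Q_U}
  + \E_P \KL{P_{V\mid U}}{Q_{V\mid U}},
\]
and, for $p=1$ only, Pinsker's inequality
$\KL{P}{Q} \geq 2(P(F)-Q(F))^2$ for every event $F$.  We also use the
Donsker--Varadhan inequality: for any function $f \geq 1$,
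\begin{align}\label{eq:change}
  \E_P \ln f \leq \KL{P}{Q} + \ln \E_Q f.
\end{align}
This is Jensen's inequality
$\E_P \ln (f\frac{dQ}{dP}) \leq \ln \E_P (f\frac{dQ}{dP}) = \ln \E_Q f$,
rearranged.

For $S \subseteq [n]$, let $\overline{S}$ be its complement, $\one_S$
its indicator vector, and $x_S$ the restriction of $x$ to $S$.

The measurement vectors of a scheme are $v_1, \dotsc, v_m$, and
$v_{t,j}$ is the $j$th coordinate of $v_t$.  The answers on a signal $X$
are $Y_t = v_t \cdot X$, and $Y = (Y_1, \dotsc, Y_m)$.  Once the
distribution of $X$ is fixed, we may take the scheme to be deterministic,
so that $v_t$ is a function of the answers from earlier rounds.  We may
also take $v_1, \dotsc, v_m$ to be orthonormal for every answer sequence
in $\R^m$.  Appendix~\ref{app:normal} verifies these standard
reductions and the following consequence.

\begin{fact}\label{fact:gauss}
  Let $X = \theta + G$, with $\theta$ fixed and $G \sim N(0,I_n)$.
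  Given $Y_1, \dotsc, Y_{t-1}$, the answer $Y_t$ has law
  $N(v_t\cdot\theta, 1)$.  Given $Y$, the component of $G$ orthogonal to
  $v_1, \dotsc, v_m$ is a standard Gaussian on their orthogonal
  complement.
\end{fact}

\section{Lower bound for $p=2$}\label{sec:l2}

Let $n \geq 2$ and $s > 0$.  The hard signal is
\[
  X = \sqrt{sn}\, e_J + G,
\]
where $J$ is uniform in $[n]$ and $G \sim N(0,I_n)$ is independent of
$J$.  Up to scaling, this is the instance of~\cite{PW13} with noise
energy $\sigma^2 = 1/s$.

Let $P$ be the law of $(J,Y)$.  By Fact~\ref{fact:gauss}, given $J$ and
the previous answers, $Y_t$ has law $N(Z_t,1)$, where
$Z_t = \sqrt{sn}\,v_{t,J}$.  Let $Q$ be the law under which
$J, Y_1, \dotsc, Y_m$ are independent, $J$ is uniform, and each $Y_t$ has
the Cauchy law $\mathcal{C}$ with density $1/(\pi(1+y^2))$.  Define
$D_r$ to be the divergence $\KL{P}{Q}$ restricted to $J$ and the answers
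of the first $r$ rounds.  In particular $D_0 = 0$.  Put $c = \ln(2+s)$.

We start with the contribution of a single answer.

\begin{lemma}\label{lem:one}
  If measurement $t$ belongs to round $r$, then
  \[
    \E_P \KL{N(Z_t,1)}{\mathcal{C}} \leq D_{r-1} + c.
  \]
\end{lemma}
\begin{proof}
  For $z \in \R$ and $W \sim N(z,1)$, Jensen's inequality and
  $\pi < \sqrt{2\pi e}$ give
  \[
    \KL{N(z,1)}{\mathcal{C}}
    = \ln\frac{\pi}{\sqrt{2\pi e}} + \E\ln(1+W^2) \leq \ln(2+z^2).
  \]
  Under $Q$, the unit vector $v_t$ is independent of $J$, so
  $\E_Q Z_t^2 = s$.  Since $Z_t$ depends only on $J$ and the first $r-1$
  rounds, we may apply~\eqref{eq:change} to the laws of those variables:
  \[
    \E_P \ln(2+Z_t^2) \leq D_{r-1} + \ln \E_Q (2+Z_t^2) = D_{r-1} + c.
    \qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:main}
  For a scheme with round sizes $m_1, \dotsc, m_R$, let
  \[
    M = \ln(2+s)\prod_{r=1}^R (1+m_r).
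  \]
  Then $I(J;Y) \leq M$, and every estimate $\hat{J} = \hat{J}(Y)$ has
  $\Pr[\hat{J} = J] \leq M/\ln n$.
\end{theorem}
\begin{proof}
  By the chain rule and Lemma~\ref{lem:one},
  $D_r \leq D_{r-1} + m_r(D_{r-1}+c)$.  Equivalently,
  \[
    D_r + c \leq (1+m_r)(D_{r-1}+c),
  \]
  so $D_R + c \leq M$.  The first claim follows because
  $I(J;Y) = D_R - \KL{P_Y}{Q_Y} \leq D_R$.

  For the second, let $f = n$ when $\hat{J} = J$ and $f = 1$ otherwise.
  Under $Q$ the estimate is correct with probability $1/n$, so
  $\E_Q f \leq 2$.  Now~\eqref{eq:change} gives
  $\Pr[\hat{J} = J]\ln n \leq D_R + \ln 2 \leq M$.
\end{proof}

Since $1+m_r \leq 2m_r$, for $s = \Theta(1)$ we get
$I(J;Y) \leq C^R\prod_r m_r \leq (Cm/R)^R$ with a constant $C$.  These
are the information bounds in Theorem~3.2 and Corollary~3.3
of~\cite{PW13}.

\begin{corollary}\label{cor:l2}
  For any $k \geq 1$ and $\eps = O(1)$, an $\ell_2/\ell_2$ scheme with
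  $R$ rounds has $m = \Omega(R\log^{1/R} n)$ and
  $m = \Omega(\log\log n)$.  The implied constants do not depend on $R$.
\end{corollary}
\begin{proof}
  Take $s = 25(2+\eps)^2$.  By Markov's inequality,
  $\norm{2}{G}^2 \leq 6n$ with probability at least $5/6$.  So with
  probability at least $1/2$, both this and~\eqref{eq:lplp} hold, and then
  \[
    \norm{2}{\hat{x} - \sqrt{sn}\,e_J} \leq (2+\eps)\norm{2}{G}
    < \tfrac12\sqrt{sn}.
  \]
  In that case the largest coordinate of $\hat{x}$ is at $J$.
  Theorem~\ref{thm:main} therefore gives
  \[
    \prod_r (1+m_r) \geq L := \frac{\ln n}{2\ln(2+s)}.
  \]
  The product is at most $2^m$, and by the AM-GM inequality it is at most
  $(2m/R)^R$.  Hence $m \geq \log L$ and $m \geq \frac{R}{2}L^{1/R}$.
  Finally, $L \geq \gamma\log n$ for a constant $\gamma \in (0,1)$, and
  $\gamma^{1/R} \geq \gamma$.
\end{proof}

\section{Lower bound in terms of $k$ and $\eps$ for $p=1$}\label{sec:l1}

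In this section the signal is
\[
  X = \mu\one_S + G,
\]
where $\mu > 0$, the set $S$ is a uniformly random $k$-subset of $[n]$,
and $G \sim N(0,I_n)$.  Let $J$ be a uniformly random element of $S$,
with $(S,J)$ independent of $G$.  Section~\ref{sec:list} shows that a
short list containing $J$ is expensive to find.
Section~\ref{sec:reflect} extracts such a list from any
$\ell_1/\ell_1$ scheme.

\subsection{Lower bound for listing a spike}\label{sec:list}

Following~\cite{ACD11}, we compare the signal with one from which a
single spike has been deleted.

\begin{lemma}\label{lem:list}
  Let $n \geq 2k$.  Suppose that $T = T(Y) \subseteq [n]$ always has
  size at most $n/10$, and that $\Pr[J \in T] \geq 1/4$.  Then
  $m \geq n/(200\mu^2)$.
\end{lemma}
\begin{proof}
  Put $S' = S\setminus\{J\}$.  Let $P$ be the law of $(S',J,Y)$, and let
  $Q$ be its law when the scheme is run on $\mu\one_{S'} + G$ instead.
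  Under $Q$, given $S'$ and $Y$, the index $J$ is uniform on
  $n-k+1 \geq n/2$ coordinates.  Therefore
  \[
    Q(J \in T) \leq 1/5 \qquad\text{and}\qquad \E_Q v_{t,J}^2 \leq 2/n
    \quad\text{for every } t.
  \]
  By Fact~\ref{fact:gauss}, given $S'$, $J$ and the previous answers, the
  two laws of $Y_t$ are Gaussians of variance $1$ whose means differ by
  $\mu v_{t,J}$.  Pinsker's inequality and the chain rule give
  \[
    2\Big(\frac14 - \frac15\Big)^2 \leq \KL{Q}{P}
    = \sum_{t=1}^m \frac{\mu^2}{2}\E_Q v_{t,J}^2 \leq \frac{\mu^2 m}{n}.
    \qedhere
  \]
\end{proof}

\subsection{From recovery to listing}\label{sec:reflect}

The next lemma says that accuracy on the noise can pay for only $O(m)$
error on the spikes.

\begin{lemma}\label{lem:reflect}
  Suppose the scheme satisfies~\eqref{eq:lplp} for $p=1$ on $X$ with
  probability at least $2/3$.  Then there is an event $F$, determined by
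  $(S,G)$ and of probability at least $1/3$, on which~\eqref{eq:lplp}
  holds and for which
  \[
    \E\Big[\one[F]\sum_{j\in S}\abs{\hat{x}_j - \mu}\Big]
    \leq k + 2m + 2\eps n.
  \]
\end{lemma}
\begin{proof}
  Let $\Pi$ be the orthogonal projection onto the span of
  $v_1, \dotsc, v_m$, and define
  \[
    G' = \Pi G - (I_n - \Pi)G, \qquad X' = \mu\one_S + G'.
  \]
  Given $(S,Y)$, both $\Pi$ and $\Pi G$ are determined, while
  $(I_n-\Pi)G \sim N(0, I_n-\Pi)$ by Fact~\ref{fact:gauss}.  This law is
  symmetric, so $(S,G')$ is distributed as $(S,G)$.  Also
  $v_t\cdot X' = v_t\cdot X$ for all $t$.  By induction on $t$, the scheme
  makes the same queries on $X'$ as on $X$, and so it returns the same
  $\hat{x}$.  Let $F$ be the event that $\hat{x}$
  satisfies~\eqref{eq:lplp} for both signals.  A union bound gives
  $\Pr[F] \geq 1/3$.

  Let $\Delta_j = \abs{G_j} + \abs{G'_j} - \abs{G_j - G'_j} \geq 0$.
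  Given $(S,Y)$, the difference $G_j - G'_j$ has law
  $N(0, 4(1-\Pi_{jj}))$.  Since $\E\abs{N(0,1)} = \sqrt{2/\pi} < 1$,
  \begin{align}\label{eq:defect}
    \E\sum_{j=1}^n \Delta_j
    = 2\sqrt{2/\pi}\;\E\sum_{j=1}^n\Big(1-\sqrt{1-\Pi_{jj}}\Big)
    \leq 2\E\sum_{j=1}^n \Pi_{jj} = 2m.
  \end{align}

  On $F$, the triangle inequality on $\overline{S}$ and the two
  guarantees give
  \begin{align*}
    \norm{1}{(\hat{x}-X)_S} + \norm{1}{(G-G')_{\overline{S}}}
    &\leq \norm{1}{\hat{x}-X} + \norm{1}{\hat{x}-X'}\\
    &\leq (1+\eps)\big(\norm{1}{G_{\overline{S}}}
      + \norm{1}{G'_{\overline{S}}}\big).
  \end{align*}
  Rearranging, and using $X_j = \mu + G_j$ for $j \in S$, we find that
  on $F$
  \[
    \sum_{j\in S}\abs{\hat{x}_j-\mu}
    \leq \norm{1}{G_S} + \sum_{j=1}^n\Delta_j
      + \eps\big(\norm{1}{G}+\norm{1}{G'}\big).
  \]
  The right side is always nonnegative, and by~\eqref{eq:defect} its
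  expectation is at most $k+2m+2\eps n$.
\end{proof}

It remains to choose the parameters and threshold the output.

\begin{theorem}\label{thm:l1}
  Let $0 < \eps \leq 1$ and $n \geq 20k/\eps^{3/2}$.  Every adaptive
  $\ell_1/\ell_1$ scheme with success probability at least $2/3$ has
  $m = \Omega(k/\sqrt{\eps})$.
\end{theorem}
\begin{proof}
  Padding the signal with zeros and discarding the extra output
  coordinates gives a scheme in any smaller dimension.  So assume
  $n = \lceil 20k/\eps^{3/2}\rceil$.  Assume also that $m \leq \eps n$,
  since otherwise $m \geq 20k/\sqrt{\eps}$.  Set
  $\mu = 200\eps n/k \geq 4000$, take $F$ from Lemma~\ref{lem:reflect},
  and let
  \[
    T_0 = \{j \mid \hat{x}_j \geq \mu/2\}.
  \]

  The bound in Lemma~\ref{lem:reflect} is at most $5\eps n$.  Given
  $(S,G)$, the index $J$ is uniform in $S$, so Markov's inequality gives
  \[
    \Pr[F \text{ and } J \notin T_0] \leq \frac{5\eps n/k}{\mu/2} = 0.05.
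  \]
  On $F$, Equation~\eqref{eq:lplp} implies
  $\norm{1}{\hat{x}_{\overline{S}}} \leq (2+\eps)\norm{1}{G}
  \leq 3\norm{1}{G}$, and hence $\abs{T_0} \leq k + 6\norm{1}{G}/\mu$.
  As $k \leq n/20$, Markov's inequality also gives
  \[
    \Pr[F \text{ and } \abs{T_0} > n/10] \leq \frac{6n/\mu}{n/20}
    \leq 0.03.
  \]

  Let $T = T_0$ if $\abs{T_0} \leq n/10$, and $T = \emptyset$ otherwise.
  Then $\Pr[J \in T] \geq 1/3 - 0.08 > 1/4$.  By Lemma~\ref{lem:list} and
  $n \leq 21k/\eps^{3/2}$,
  \[
    m \geq \frac{n}{200\mu^2} = \frac{k^2}{200^3\,\eps^2 n}
    = \Omega(k/\sqrt{\eps}). \qedhere
  \]
\end{proof}

\begin{remark}
  The instance in~\cite{PW13} has $n = k/\eps^3$, which
  Theorem~\ref{thm:l1} covers for $\eps \leq 1/8$.  For larger $\eps$ it
  suffices to show $m \geq k$, and this holds for all $n \geq k$.  Indeed, a
  standard Gaussian on the first $k$ coordinates must be recovered
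  exactly.  If $m < k$, then Fact~\ref{fact:gauss} in dimension $k$ shows
  that this happens with probability zero.
\end{remark}

\appendix

\section{Orthonormal Measurements of a Gaussian Signal}\label{app:normal}

For a fixed distribution of signals, some value of the random seed
succeeds at least as often as the average one, and we fix that value.
(The information bound of Theorem~\ref{thm:main} holds for each seed, so
it also holds for a randomized scheme, even if the seed is revealed.)

Now process the queries in order.  Replace the $t$th query $a_t$ by its
normalized component $v_t$ orthogonal to $v_1, \dotsc, v_{t-1}$.  If that
component is zero, use instead the normalized component of the first
standard basis vector outside their span.  In both cases $a_t$ lies in
the span of $v_1, \dotsc, v_t$, so the original answer can be computed
from the new ones.  The vector $v_t$ still depends only on answers from
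earlier rounds.  After $n$ queries the signal is known, and we drop any
further ones; this can only decrease $m$ and $\prod_r(1+m_r)$.  By
induction, every sequence $y_1, \dotsc, y_t$ occurs as the first $t$
answers on the signal $\sum_{u \leq t} y_u v_u$.  So the vectors are
defined and orthonormal for all answer sequences.

\begin{proof}[Proof of Fact~\ref{fact:gauss}]
  Let $V_t$ be the orthogonal complement of $v_1, \dotsc, v_t$.  We show
  by induction that, given $Y_1, \dotsc, Y_t$, the projection of $G$ onto
  $V_t$ is a standard Gaussian on $V_t$.  This holds for $t=0$.  For
  $t \geq 1$, condition on $Y_1, \dotsc, Y_{t-1}$, which fixes $V_{t-1}$
  and the unit vector $v_t \in V_{t-1}$.  A standard Gaussian on $V_{t-1}$
  has independent standard Gaussian components along $v_t$ and in $V_t$.
  Hence $Y_t = v_t\cdot\theta + v_t\cdot G$ has law $N(v_t\cdot\theta,1)$,
  and conditioning on it leaves the law of the component in $V_t$
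  unchanged.
\end{proof}

\end{document}
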